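\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{notn}[lem]{Definition/Notation}
\newtheorem{disc}[lem]{Remark}
\newtheorem{para}[lem]{}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Db}{\mathcal{D}_{\mathrm b}}
\newcommand{\cata}{\mathcal{A}}
\newcommand{\catb}{\mathcal{B}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gid}{\operatorname{G-id}}
\newcommand{\gfd}{\operatorname{G-fd}}
\newcommand{\gcid}{\mathrm{G}_C\text{-}\!\id}
\newcommand{\cifd}{\operatorname{CI-fd}}
\newcommand{\ciid}{\operatorname{CI-id}}
\newcommand{\uciid}{\mathrm{CI}^*\!\text{-}\!\id}
\newcommand{\hciid}{\mathrm{CI}_{\mathrm{Hom}}\text{-}\!\id}
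\newcommand{\depth}{\operatorname{depth}}
\newcommand{\wdth}{\operatorname{width}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\rhom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\comp}[1]{\widehat{#1}}
\newcommand{\from}{\leftarrow}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Gorenstein injective dimension without dualizing complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Bass classes, complete intersection dimensions, completion, flat base change, Foxby equivalence, Gorenstein injective dimension}
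\subjclass[2020]{13B35, 13C11, 13D05, 13D09}

\begin{abstract}
Let $R$ be a commutative noetherian ring of finite Krull dimension. We prove that the Gorenstein injective dimension of a finitely generated $R$-module is the supremum of the Gorenstein injective dimensions of its completions at the maximal ideals. For local rings this is the converse of a theorem of Foxby and Frankild, and it leads to the Gorenstein analogue of Foxby and Thorup's formula for flat base change.

We also prove that, over every local ring, a homologically bounded complex of finite complete intersection injective dimension has finite Gorenstein injective dimension and lies in every Bass class, and we determine when its upper complete intersection injective dimension is finite. These results answer questions of Sather-Wagstaff. None of them requires a dualizing complex or a hypothesis on formal fibres.
\end{abstract}

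\maketitle

\section*{Introduction}

Let $R$ be a commutative noetherian ring and $M$ a homologically bounded $R$-complex. The Gorenstein injective dimension $\gid_R(M)$ of Enochs and Jenda~\cite{EJ95} refines the injective dimension of $M$. When $R$ has a dualizing complex, Christensen, Frankild and Holm~\cite{CFrH} showed that it is finite exactly when $M$ is in the Bass class of Avramov and Foxby~\cite{AF97}, and much of the theory rests on this description.

Over a general local ring one would like to reduce to this case by completing. That works for Gorenstein flat dimension; see Esmkhani and Tousi~\cite{ET} and Sather-Wagstaff~\cite[(4.2)]{SW}. For a finitely generated module $M$, Foxby and Frankild~\cite{FF} showed that finiteness of $\gid_R(M)$ passes to the completion of $M$. The converse was left open; see the survey~\cite[Sec.~3]{CFH}. The descent results of Christensen and Sather-Wagstaff~\cite{CSW}, for instance, assume that $R$ already has a dualizing complex. Our first result, contained in Theorem~\ref{descent}, proves the converse together with a local-global principle.

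\begin{intthm}\label{thmA}
Let $R$ have finite Krull dimension and let $M$ be a homologically finite $R$-complex. Then
$$\gid_R(M)=\sup\bigl\{\gid_{\comp{R_\m}}(\comp{R_\m}\otimes_RM)\bigm| \text{$\m$ is a maximal ideal of $R$}\bigr\}.$$
In particular, $\gid_R(M)=\gid_{\comp R}(\comp R\otimes_RM)$ when $R$ is local.
\end{intthm}

The next result, proved in~\ref{proofB}, describes what happens under an arbitrary flat local homomorphism. For injective dimension the formula is due to Foxby and Thorup~\cite{FT}. When $R$ is a field it reduces to Holm's theorem~\cite{Holm2} that a local ring of finite Gorenstein injective dimension over itself is Gorenstein.

\begin{intthm}\label{thmB}
Let $R\to S$ be a flat local homomorphism with closed fibre $F$, and let $M\not\simeq0$ be a homologically finite $R$-complex. Then
$$\gid_S(S\otimes_RM)=\gid_R(M)+\id_F(F).$$
\end{intthm}

Completion is also the obstacle in the study of the complete intersection injective dimension $\ciid_R(M)$, an injective version of the invariant of Avramov, Gasharov and Peeva~\cite{AGP}. To get around it, Sather-Wagstaff~\cite{SW} introduced a more restrictive ``upper'' dimension $\uciid_R(M)$. If this is finite, or if $M$ is homologically finite with $\ciid_R(M)<\infty$, then $M$ is in every Bass class; if in addition $R$ has a dualizing complex, then $\gid_R(M)$ is finite~\cite[(5.2)]{SW}. The two questions in~\cite[(5.3)]{SW} ask whether the extra hypotheses can be dropped. We answer both in~\ref{proofC}, for complexes whose homology need not be finitely generated.

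\begin{intthm}\label{thmC}
Let $R$ be a local ring and $M$ a homologically bounded $R$-complex with $\ciid_R(M)<\infty$. Let $C$ be a semidualizing $R$-complex.
\begin{enumerate}[\quad\rm(a)]
\item The complex $M$ is in the Bass class $\catb_C(R)$.
\item If $C$ is a module, then $\gcid_R(M)\leq\ciid_R(M)$, with equality when $M$ is homologically finite. In particular, $\gid_R(M)\leq\ciid_R(M)$.
\end{enumerate}
\end{intthm}

This does not follow from a comparison of the two dimensions. Dey, Ferraro and Gheibi~\cite[Sec.~5]{DFG} recently showed that they agree on homologically finite complexes, and gave a bounded complex for which only the smaller one is finite. The following result, proved in~\ref{proofD}, accounts for all such examples.

\begin{intthm}\label{thmD}
Let $R$ be a local ring and $M$ a homologically bounded $R$-complex. Then $\uciid_R(M)$ is finite if and only if $\ciid_R(M)$ is finite and the formal fibre of $R$ at each prime in the small support $\supp_R(M)$ is Gorenstein.
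\end{intthm}

It follows that Foxby equivalence matches the complexes of finite complete intersection flat dimension with those of finite complete intersection injective dimension. This answers~\cite[(5.5)]{SW}; see Corollary~\ref{foxby}. In Theorem~\ref{hom} we settle a question from~\cite{DFG} about a third injective version of complete intersection dimension.

Theorems~\ref{thmA} and~\ref{thmC} have the same starting point. A ring of finite Krull dimension can be built in finitely many steps from flat modules of a prescribed kind (Lemma~\ref{build}), so it is enough to control the tensor products of $M$ with those modules. The method has limits. It does not give Theorem~\ref{thmA} in infinite Krull dimension, and Theorem~\ref{thmD} compares only finiteness. We do not address the composition question of~\cite{AF97} or the questions in~\cite[(2.15)]{SW}.

\section{Complexes and Gorenstein Injective Dimension}

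All rings are commutative and noetherian.

\begin{notn}\label{basics}
We use the conventions of~\cite[Sec.~1]{SW}. Complexes are indexed homologically, $\Db(R)$ is the category of homologically bounded complexes in the derived category $\D(R)$, and $\sim$ denotes isomorphism up to shift. We write $\otimes$ for $\lotimes$ when a factor is flat. The tensor-evaluation and Hom-evaluation isomorphisms are those of~\cite[(1.2)]{SW}.

A full subcategory of $\D(R)$ is \emph{thick} if it is closed under shifts, cones and direct summands. The smallest one containing a class $\mathcal X$ is $\thick(\mathcal X)$.

If $(R,\m,k)$ is local and $M\in\Db(R)$, set $\wdth_R(M)=\inf(k\lotimes_RM)$. This is at least $\inf(M)$, with equality when $M$ is homologically finite. It is unchanged by flat local base change. It can be computed with a Koszul complex~\cite{FI}, so it is also unchanged by restriction along a surjection of local rings. For any ring $R$, the \emph{small support} $\supp_R(M)$ is the set of primes $\p$ with $\wdth_{R_\p}(M_\p)<\infty$. Equivalently, it is the set of primes with $\rhom_{R_\p}(k(\p),M_\p)\not\simeq0$; see~\cite{FI}.
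\end{notn}

\begin{notn}\label{gi}
An exact complex $T$ of injective $R$-modules is \emph{totally acyclic} if $\Hom_R(E,T)$ is exact for each injective module $E$. The cycle modules of such complexes are the \emph{G-injective} modules. If $I$ is an injective resolution of $M\in\Db(R)$ and $n\geq-\inf(M)$, then $\gid_R(M)\leq n$ if and only if the module of cycles in $I_{-n}$ is G-injective~\cite[(3.3)]{CFrH}.

The class of G-injective modules is closed under extensions, summands and products~\cite[(2.6)]{Holm}. Hence the complexes of finite G-injective dimension form a thick subcategory of $\Db(R)$. Moreover, a product of complexes has finite G-injective dimension when the factors have homology in a common bounded range and their G-injective dimensions have a common bound.
\end{notn}

\begin{disc}\label{chouinard}
Let $M\in\Db(R)$ with $\gid_R(M)<\infty$. By~\cite[Sec.~2]{CSW} one has
$$\gid_R(M)=\sup\{\depth(R_\p)-\wdth_{R_\p}(M_\p)\mid\p\in\spec(R)\},$$
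so $\gid_R(M)\leq\dim(R)-\inf(M)$. If $R$ is local and $M$ is homologically finite, then the same reference gives $\gid_R(M)=\depth(R)-\inf(M)$.
\end{disc}

\begin{notn}\label{classes}
A homologically finite complex $C$ is \emph{semidualizing} if $R\to\rhom_R(C,C)$ is an isomorphism. The \emph{Auslander class} $\cata_C(R)$ consists of the $M\in\Db(R)$ such that $C\lotimes_RM$ is bounded and $M\to\rhom_R(C,C\lotimes_RM)$ is an isomorphism. The \emph{Bass class} $\catb_C(R)$ consists of the $M\in\Db(R)$ such that $\rhom_R(C,M)$ is bounded and $C\lotimes_R\rhom_R(C,M)\to M$ is an isomorphism.

Both classes are thick, and $C\lotimes_R-$ is fully faithful on $\cata_C(R)$. The following facts are consequences of the evaluation isomorphisms; see~\cite[Secs.~4--5]{Chr}. Complexes of finite injective dimension are in $\catb_C(R)$. For injective $J$, the functor $\Hom_R(-,J)$ takes $\catb_C(R)$ to $\cata_C(R)$. If $R\to S$ is flat and $M\in\catb_C(R)$, then $S\otimes_RM\in\catb_{S\otimes_RC}(S)$, and the converse holds when $S$ is faithfully flat.
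\end{notn}

\begin{disc}\label{dualizing}
If $R$ has a dualizing complex $D$, write $\cata(R)=\cata_D(R)$ and $\catb(R)=\catb_D(R)$. Every complete local ring has one. We use these results.
\begin{enumerate}[\quad\rm(a)]
\item If $R$ has a dualizing complex and $M\in\Db(R)$, then $\gid_R(M)<\infty$ if and only if $M\in\catb(R)$; see~\cite[(4.4)]{CFrH}.
\item If $R$ is any local ring and $W\in\Db(R)$, then the Gorenstein flat dimension $\gfd_R(W)$ is finite if and only if $\comp R\otimes_RW\in\cata(\comp R)$; see~\cite[(4.2)]{SW}.
\item Let $R$ be local with dualizing complex $D$, and let $B$ be semidualizing. Then $\rhom_R(B,D)$ is semidualizing, and a homologically finite complex is $B$-reflexive if and only if it is in $\cata_{\rhom_R(B,D)}(R)$; see~\cite[(2.12), (4.7)]{Chr}.
\item If $R\to S$ is flat and local and $D$ is dualizing for $R$, then $S\otimes_RD$ is semidualizing. It is dualizing if and only if the closed fibre is Gorenstein; see~\cite[(4.2), (5.1)]{AF92} and~\cite[(1.6)]{SW}.
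\end{enumerate}
\end{disc}

\begin{disc}\label{trivext}
If $C$ is a semidualizing module, then $\gcid_R(M)=\gid_{R\ltimes C}(M)$, and this number is finite when $\id_R(M)$ is finite; see~\cite[(2.8), (2.16)]{HJ}. For $C=R$ it equals $\gid_R(M)$.
\end{disc}

\begin{notn}\label{cidef}
A \emph{quasi-deformation} of \emph{codimension} $c$ is a diagram of local homomorphisms $R\to R'\from Q$ with $R'$ flat over $R$ and $R'=Q/(f_1,\dots,f_c)$ for a $Q$-regular sequence $f_1,\dots,f_c$. For $M\in\Db(R)$, the number $\ciid_R(M)$ is the infimum of $\id_Q(R'\otimes_RM)-c$ over all quasi-deformations. One obtains $\uciid_R(M)$ by requiring that the closed fibre of $R\to R'$ and the formal fibres of $R'$ be Gorenstein. One obtains the dimension $\hciid_R(M)$ of~\cite{SWT} by using all quasi-deformations and replacing $R'\otimes_RM$ with $\rhom_R(R',M)$.

For $\q\in\spec(R')$, we write $Q_\q$ for the localization of $Q$ at the preimage of $\q$.
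\end{notn}

\section{Two Finiteness Criteria}

Part~(a) of our first lemma is an instance of Mathew's descendability~\cite[Sec.~3]{Mathew}. The same argument gives part~(b).

\begin{lem}\label{build}
Let $R$ have finite Krull dimension, and let $\mathcal F$ be one of the following classes of flat $R$-modules:
\begin{enumerate}[\quad\rm(a)]
\item the modules $R'\otimes_RG$ with $G$ flat, where $R'$ is a fixed faithfully flat $R$-algebra;
\item the modules $\Hom_R(J,J')$ with $J$ and $J'$ injective.
\end{enumerate}
Then every $R$-complex $M$ is in $\thick\{M\otimes_RF\mid F\in\mathcal F\}$.
\end{lem}

\begin{proof}
Each flat module $G$ is a pure submodule of a member of $\mathcal F$. In case~(a) use $G\to R'\otimes_RG$. In case~(b) use $G\to\Hom_R(\Hom_R(G,J'),J')$ with $J'$ an injective cogenerator. The quotient of a flat module by a pure submodule is flat. Thus, with $d=\dim(R)$, there is an exact sequence
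$$0\to R\to F_0\to F_{-1}\to\cdots\to F_{-d}\to G\to0$$
in which each $F_i$ is in $\mathcal F$ and $G$ is flat. The complex $X$ formed by the $F_i$ is in $\thick(\mathcal F)$, and it fits in a triangle $R\to X\to\shift^{-d}G\to\shift R$. The last morphism is an element of $\ext_R^{d+1}(G,R)$. This group is zero, because flat modules have projective dimension at most $d$ by~\cite[Prop.~6]{Jensen} and~\cite[II, (3.2.6)]{RG}. So $R$ is a summand of $X$, and $M$ is a summand of $M\otimes_RX$.
\end{proof}

The second criterion is in the spirit of Bergh's reducible complexity~\cite{Bergh}, but it involves no finite generation.

\begin{lem}\label{periodic}
Let $Y\to Y'\to\shift^{-1}Y\to\shift Y$ be a triangle in $\Db(R)$ with $\gid_R(Y')$ finite. Assume there is an integer $b$ such that $\ext^i_R(E,Y)=0$ for all $i>b$ and all injective modules $E$. Then $\gid_R(Y)$ is finite.
\end{lem}

\begin{proof}
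Call a complex \emph{proper} if it becomes exact under $\Hom_R(E,-)$ for every injective $E$. Since injective precovers exist~\cite[(5.4.1)]{EJ}, each module $W$ has a proper complex $\cdots\to J_1\to J_0\to W\to0$ with all $J_i$ injective, and this complex is unique up to homotopy. Let $h_i(W)$ be its homology in degree $i$, with $W$ in degree $-1$. Then $h_i(W)=0$ for $i<-1$, and for all $i$ when $W$ is G-injective. By the horseshoe lemma~\cite[(8.2.1)]{EJ}, a proper short exact sequence of modules gives a long exact sequence of the $h_i$.

Let $I$ be an injective resolution of $Y$. The cone $I'$ of a suitable chain map $\shift^{-2}I\to I$ is an injective resolution of $Y'$, and there is an exact sequence $0\to I\to I'\to\shift^{-1}I\to0$. Let $Z_n\subseteq I_n$ and $Z'_n\subseteq I'_n$ be the modules of cycles. For $n\ll0$ the module $Z_n'$ is G-injective, and we have exact sequences
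$$0\to Z_{n+1}\to I_{n+1}\to Z_n\to0,\qquad 0\to Z_n\to Z'_n\to Z_{n+1}\to0.$$
For $n\ll0$ and $i\geq1$ we also have $\ext^i_R(E,Z_n)\cong\ext_R^{i-n}(E,Y)=0$ for every injective $E$. So both sequences are proper, and
$$h_i(Z_n)\cong h_{i-1}(Z_{n+1})\cong h_{i-2}(Z_n)\qquad\text{for all $i$.}$$
Hence $h_i(Z_n)=0$ for all $i$, that is, the proper complex ending in $Z_n$ is exact. Splicing it with $I_n\to I_{n-1}\to\cdots$ gives a totally acyclic complex, so $Z_n$ is G-injective.
\end{proof}

\section{Completion and Flat Base Change}

We first treat complete rings. Here the point is that the closed fibre is forced to be Gorenstein. For the related problem of complexes that have both finite Gorenstein flat and finite Gorenstein injective dimension, see Kimura~\cite{Kimura}.

\begin{lem}\label{swap}
Let $S$ be a local ring with residue field $l$. Let $C\not\simeq0$ be a homologically finite $S$-complex and $W$ an $S$-complex with $l\lotimes_SW\not\simeq0$. If the natural map
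$$\End_{\D(S)}(W)\to\End_{\D(S)}(C\lotimes_SC\lotimes_SW)$$
is surjective, then $C\sim S$.
\end{lem}

\begin{proof}
Let $\sigma$ be the symmetry of $C\lotimes_SC$. By assumption $\sigma\otimes1=1\otimes\alpha$ for an endomorphism $\alpha$ of $W$. Set $V=\HH(l\lotimes_SC)$ and $U=\HH(l\lotimes_SW)$. Applying $\HH(l\lotimes_S-)$ and the K\"unneth formula, we get
$$\pm\, v'\otimes v\otimes u=v\otimes v'\otimes\alpha_*(u)\quad\text{in }V\otimes_lV\otimes_lU$$
for all homogeneous $v,v'\in V$ and $u\in U$. As $U\neq0$, the vectors $v$ and $v'$ cannot be linearly independent. So $V$ has dimension one, and the minimal free resolution of $C$ is a shift of $S$.
\end{proof}

\begin{prop}\label{complete}
Let $R\to S$ be a flat local homomorphism of complete local rings, and let $M\not\simeq0$ be a homologically finite $R$-complex. Then $S\otimes_RM$ is in $\catb(S)$ if and only if $M$ is in $\catb(R)$ and the closed fibre is Gorenstein.
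\end{prop}

\begin{proof}
Let $D^R$ and $D^S$ be dualizing complexes, and set $N=S\otimes_RM$ and $B=S\otimes_RD^R$. If the closed fibre is Gorenstein, then $B\sim D^S$, and~\ref{classes} shows that $N\in\catb(S)$ if and only if $M\in\catb(R)$. By Remark~\ref{dualizing}(d), it remains to show that $N\in\catb(S)$ implies $B\sim D^S$.

Set $C=\rhom_S(B,D^S)$. Since $\id_S(D^S)$ is finite, $D^S$ is in $\catb_B(S)$, and so $D^S\simeq C\lotimes_SB$. The complex $M$ is $D^R$-reflexive, so $N$ is $B$-reflexive by flat base change. Hence $N\in\cata_C(S)$ by Remark~\ref{dualizing}(c).

Assume $N\in\catb(S)$. Then $W_0=\rhom_S(D^S,N)$ is in $\cata(S)$ and $N\simeq D^S\lotimes_SW_0$. Therefore both of the natural maps
$$\End_{\D(S)}(W_0)\to\End_{\D(S)}(C\lotimes_SB\lotimes_SW_0)\to\End_{\D(S)}(C\lotimes_SC\lotimes_SB\lotimes_SW_0)$$
are bijective. Their composition factors through $\End_{\D(S)}(W)$, where $W=B\lotimes_SW_0$. Also $l\lotimes_SW\not\simeq0$, because $C\lotimes_SW\simeq N$ is homologically finite and nonzero. Lemma~\ref{swap} gives $C\sim S$, and so $B\sim D^S$.
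\end{proof}

The next result contains Theorem~\ref{thmA}.

\begin{thm}\label{descent}
Let $R$ have finite Krull dimension. For a homologically finite $R$-complex $M$, set $\comp{M_\p}=\comp{R_\p}\otimes_RM$. The following conditions are equivalent.
\begin{enumerate}[\quad\rm(i)]
\item $\gid_R(M)$ is finite.
\item $\gid_{\comp{R_\m}}(\comp{M_\m})$ is finite for each maximal ideal $\m$.
\item $\gid_{\comp{R_\p}}(\comp{M_\p})$ is finite for each prime ideal $\p$.
\end{enumerate}
When they hold, $\gid_R(M)=\sup_\m\gid_{\comp{R_\m}}(\comp{M_\m})$.
\end{thm}

\begin{proof}
By Remark~\ref{dualizing}(a), conditions~(ii) and~(iii) are statements about membership in Bass classes.

(i)$\implies$(ii). For local rings this is the theorem of Foxby and Frankild~\cite{FF}. Set $S=\comp{R_\m}$. Let $T$ be a totally acyclic complex of injective $R$-modules. Then $\Hom_R(S,T)$ is a complex of injective $S$-modules, and it is exact because $\pd_R(S)<\infty$. Each injective $S$-module $E$ is injective over $R$, so $\Hom_S(E,\Hom_R(S,T))\cong\Hom_R(E,T)$ is exact as well. It follows that $\rhom_R(S,-)$ takes complexes of finite G-injective dimension over $R$ to such complexes over $S$.

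Let $K$ be the Koszul complex on a generating set of $\m$. Then $K\otimes_RM$ has finite G-injective dimension. Its homology has finite length and is supported at $\m$, so it is isomorphic in $\D(R)$ to $Y=K\otimes_R\comp{M_\m}$. The natural morphism $Y\to\rhom_R(S,Y)$ in $\D(S)$ is an isomorphism, since this is true with $R/\m$ in place of $Y$. Hence $Y\in\catb(S)$. Now $\comp{M_\m}\in\catb(S)$ by~\cite[(4.1.b)]{SW}, which says that a homologically finite complex is in a Bass class if its tensor product with a nonzero homologically finite complex of finite projective dimension is.

(ii)$\implies$(iii). We may assume $M_\p\not\simeq0$. Choose a maximal ideal $\m\supseteq\p$ and a prime $\q$ of $\comp{R_\m}$ lying over $\p$. Let $S$ be the completion of $(\comp{R_\m})_\q$. Localization and completion preserve dualizing complexes, so~\ref{classes} gives $S\otimes_RM\in\catb(S)$. Proposition~\ref{complete}, applied to $\comp{R_\p}\to S$, yields $\comp{M_\p}\in\catb(\comp{R_\p})$.

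(iii)$\implies$(i). Fix an injective $R$-module $J'$ and a prime $\p$. Let $E$ be the injective hull of $R/\p$, and set
$$W_\p=\rhom_R(M,E)\simeq\rhom_{\comp{R_\p}}(\comp{M_\p},E).$$
The complex on the right is in $\cata(\comp{R_\p})$ by~\ref{classes}. It is isomorphic to $\comp{R_\p}\otimes_{R_\p}W_\p$ because its homology is $\p$-torsion. Thus $\gfd_{R_\p}(W_\p)$ is finite by Remark~\ref{dualizing}(b).

Hom-evaluation and adjointness give
$$Y_\p:=M\otimes_R\Hom_R(E,J')\simeq\Hom_R(W_\p,J')\simeq\Hom_{R_\p}(W_\p,\Hom_R(R_\p,J')).$$
The module $\Hom_R(R_\p,J')$ is injective over $R_\p$. By adjointness, mapping a complete flat resolution into an injective module produces a totally acyclic complex. Hence $\gid_{R_\p}(Y_\p)$ is finite. A totally acyclic complex $T$ of injective $R_\p$-modules is also totally acyclic over $R$, since $\Hom_R(J,T)\cong\Hom_{R_\p}(J_\p,T)$ for each injective $R$-module $J$. So $\gid_R(Y_\p)$ is finite. As $\Hom_R(E,J')$ is flat, the homology of $Y_\p$ lies in degrees from $\inf(M)$ to $\sup(M)$, and Remark~\ref{chouinard} gives
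$$\gid_R(Y_\p)\leq\dim(R)-\inf(M).$$
These bounds do not depend on $\p$.

Any injective module $J$ is a direct sum of injective hulls of modules $R/\p$. Since $M$ is homologically finite, $M\otimes_R\Hom_R(J,J')$ is then a product of complexes of the form $Y_\p$. It has finite G-injective dimension by~\ref{gi}. Lemma~\ref{build}(b) now shows that $\gid_R(M)$ is finite.

Finally, assume that the conditions hold. Then~(iii) holds for $M_\m$ over $R_\m$, so $\gid_{R_\m}(M_\m)$ is finite for each $\m$. The first formula in Remark~\ref{chouinard} gives $\gid_R(M)=\sup_\m\gid_{R_\m}(M_\m)$, and the second gives $\gid_{R_\m}(M_\m)=\gid_{\comp{R_\m}}(\comp{M_\m})$.
\end{proof}

\begin{para}\label{proofB}
\emph{Proof of Theorem~\ref{thmB}.}
The map $\comp R\to\comp S$ is flat with closed fibre $\comp F$. By Theorem~\ref{descent} and Proposition~\ref{complete}, the number $\gid_S(S\otimes_RM)$ is finite if and only if $\gid_R(M)$ and $\id_F(F)$ are both finite. In that case Remark~\ref{chouinard} gives
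$$\gid_S(S\otimes_RM)=\depth(R)+\depth(F)-\inf(M)=\gid_R(M)+\id_F(F),$$
as claimed. \qed
\end{para}

\begin{cor}
Let $R$ be a local ring and $M$ a homologically finite $R$-complex with $\gid_R(M)<\infty$. Then the formal fibre of $R$ at each $\p\in\supp_R(M)$ is Gorenstein.
\end{cor}

\begin{proof}
In the proof of (ii)$\implies$(iii) above, $\q$ can be any prime of $\comp R$ over $\p$. Proposition~\ref{complete} shows that the completion of $\comp R_\q/\p\comp R_\q$ is Gorenstein.
\end{proof}

\section{Complete Intersection Injective Dimension and Bass Classes}

Throughout this section $R\to R'\from Q$ is a quasi-deformation with $R'=Q/(f_1,\dots,f_c)$. The proof of~\cite[(5.2)]{SW} lifts a semidualizing complex to $Q$, which requires $Q$ to be complete. We use a weak substitute for lifting, Lemma~\ref{split}, that holds for every $Q$. It is modeled on the weak lifting of Auslander, Ding and Solberg~\cite{ADS}. The triangles in the first lemma are a form of the usual cohomology operators.

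\begin{lem}\label{triangles}
For $Y\in\Db(R')$ and $0\leq i\leq c$, set $Q_i=Q/(f_1,\dots,f_i)$ and $K_i(Y)=\rhom_{Q_i}(R',Y)$. In $\D(R')$ one has $K_c(Y)\simeq Y$ and $K_0(Y)\simeq\shift^{-c}R'\lotimes_QY$, and there are triangles
$$K_i(Y)\to K_{i-1}(Y)\to\shift^{-1}K_i(Y)\to\shift K_i(Y)\qquad(1\leq i\leq c).$$
In particular, each $K_i(Y)$ is a finite iterated extension of complexes $\shift^{-j}Y$ with $j\geq0$.
\end{lem}

\begin{proof}
The formula for $K_0(Y)$ holds because $\pd_Q(R')<\infty$ and $\rhom_Q(R',Q)\simeq\shift^{-c}R'$. Set $P=Q_{i-1}$, and let $\Lambda=P\oplus Pe$ with $\partial(e)=f_i$ be the Koszul algebra. The quasiisomorphism $\Lambda\to Q_i$ identifies $\D(\Lambda)$ with $\D(Q_i)$. The kernel of the multiplication map $\Lambda\otimes_P\Lambda\to\Lambda$ is generated by the cycle $e\otimes1-1\otimes e$, and it is isomorphic to $\shift\Lambda$ as a DG bimodule. The resulting exact sequence splits over $\Lambda$ on one side, so applying $\Hom_\Lambda(-,Y)$ to it gives a triangle
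$$Y\to\rhom_P(Q_i,Y)\to\shift^{-1}Y\to\shift Y$$
in $\D(Q_i)$. Now apply $\rhom_{Q_i}(R',-)$.
\end{proof}

\begin{lem}\label{split}
Let $X,N\in\Db(R')$, and assume $\ext^j_{R'}(X,X)=0$ for all $j\geq2$. Then $\rhom_{R'}(X,N)$ is a direct summand of $\shift^c\rhom_Q(X,N)$.
\end{lem}

\begin{proof}
The assumption and Lemma~\ref{triangles} show that every morphism $\shift^{-2}K_i(X)\to X$ is zero. So every morphism $K_i(X)\to X$ extends along $K_i(X)\to K_{i-1}(X)$. Starting from the identity of $X\simeq K_c(X)$, we find that $X$ is a summand of $K_0(X)\simeq\shift^{-c}R'\lotimes_QX$. Apply $\rhom_{R'}(-,N)$ and use adjointness.
\end{proof}

\begin{prop}\label{upstairs}
Let $N\in\Db(R')$ with $\id_Q(N)<\infty$, and let $C$ be a semidualizing $R$-complex. Then $N\in\catb_C(R)$. If $C$ is a module, then $\gcid_R(N)<\infty$.
\end{prop}

\begin{proof}
Write $K_i=K_i(N)$. The complex $K_0=\rhom_Q(R',N)$ has finite injective dimension over $R'$, hence over $R$ because $R'$ is flat. So $K_0$ has both of the asserted properties. We prove them for $K_i$ by induction on $i$; the case $i=c$ is the proposition.

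The $R'$-complex $X=R'\otimes_RC$ is semidualizing, so Lemma~\ref{split} shows that $\rhom_R(C,N)\simeq\rhom_{R'}(X,N)$ is bounded. By Lemma~\ref{triangles}, each $\rhom_R(C,K_i)$ is bounded. Let $P$ be a projective resolution of $C$, and let $\Phi(Y)$ be the cone of the evaluation map $P\otimes_R\Hom_R(P,Y)\to Y$. Then $\Phi$ is an exact functor, and $\inf(\Phi(K_i))>-\infty$. If $\Phi(K_{i-1})\simeq0$, then Lemma~\ref{triangles} gives $\Phi(K_i)\simeq\shift^{-2}\Phi(K_i)$, which forces $\Phi(K_i)\simeq0$. Thus each $K_i$ is in $\catb_C(R)$.

Now let $C$ be a module and set $A=R\ltimes C$. Every injective $A$-module is a summand of $\Hom_R(A,E)$ for some injective $R$-module $E$. As $C\lotimes_R\Hom_R(C,E)\simeq E$, we have $\Hom_R(A,E)\simeq A\lotimes_R\Hom_R(C,E)$ in $\D(A)$. With $X=R'\otimes_R\Hom_R(C,E)$ this gives
$$\rhom_A(\Hom_R(A,E),N)\simeq\rhom_R(\Hom_R(C,E),N)\simeq\rhom_{R'}(X,N).$$
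Furthermore,
\begin{align*}
\rhom_{R'}(X,X)&\simeq\rhom_R(\Hom_R(C,E),\Hom_R(C,R'\otimes_RE))\\
&\simeq\rhom_R(E,R'\otimes_RE).
\end{align*}
This has homology only in degree zero, since $R'\otimes_RE$ is an injective $R$-module. By Lemma~\ref{split}, we get $\ext_A^j(I,N)=0$ for all $j>\id_Q(N)-c$ and all injective $A$-modules $I$. Lemma~\ref{triangles} gives a similar uniform bound for each $K_i$. Hence Lemma~\ref{periodic}, applied over $A$, shows that $\gid_A(K_i)$ is finite whenever $\gid_A(K_{i-1})$ is finite. Remark~\ref{trivext} completes the proof.
\end{proof}

\begin{para}\label{proofC}
\emph{Proof of Theorem~\ref{thmC}.}
Take any quasi-deformation such that $N=R'\otimes_RM$ has finite injective dimension over $Q$. For a flat $R$-module $G$ set $G'=R'\otimes_RG$. For each finitely generated $Q$-module $L$, tensor-evaluation gives
$$\rhom_Q(L,N\otimes_{R'}G')\simeq\rhom_Q(L,N)\otimes_{R'}G'.$$
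So $M\otimes_RG'\simeq N\otimes_{R'}G'$ has finite injective dimension over $Q$, and Proposition~\ref{upstairs} applies to it. By Lemma~\ref{build}(a), we have $M\in\catb_C(R)$, and $\gcid_R(M)<\infty$ when $C$ is a module.

In the latter case $\depth(R_\p\ltimes C_\p)=\depth(R_\p)$ for each prime $\p$. Remarks~\ref{chouinard} and~\ref{trivext} then give
$$\gcid_R(M)=\sup\{\depth(R_\p)-\wdth_{R_\p}(M_\p)\mid\p\in\spec(R)\}.$$
For $\p\in\supp_R(M)$, choose $\q\in\spec(R')$ over $\p$. Using~\ref{basics} and Remark~\ref{chouinard}, we obtain
$$\depth(R_\p)-\wdth_{R_\p}(M_\p)\leq\depth(Q_\q)-c-\wdth_{Q_\q}(N_\q)\leq\id_Q(N)-c.$$
This proves the inequality in~(b). If $M$ is homologically finite, then both sides equal $\depth(R)-\inf(M)$, by Remark~\ref{chouinard} and~\cite[(2.11)]{SW}. \qed
\end{para}

\section{Comparison of Complete Intersection Injective Dimensions}

Finite injective dimension is not preserved by arbitrary base change along $Q\to Q'$; see~\cite[(3.3)]{SW}. The next lemma splits the Bass numbers over $Q$ into two factors. One comes from a fibre of $R\to R'$, and the other behaves well under base change.

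\begin{lem}\label{bass}
Let $R\to R'\from Q$ be a quasi-deformation, let $M\in\Db(R)$, and set $N=R'\otimes_RM$. Let $\q\in\spec(R')$ lie over $\p\in\spec(R)$. Set $l=k(\q)$, $F=R'_\q/\p R'_\q$ and $Z=\rhom_{R'_\q}(F,K_0(N)_\q)$. Then
$$\HH(\rhom_{Q_\q}(l,N_\q))\cong\HH(\rhom_F(l,F))\otimes_l\HH(l\lotimes_FZ),$$
and this is nonzero if and only if $\p\in\supp_R(M)$. If $\p\in\supp_R(M)$ and $\id_Q(N)<\infty$, then $F$ is Gorenstein and $\inf(l\lotimes_FZ)\geq-\id_Q(N)$.
\end{lem}

\begin{proof}
After localizing we may assume that $\p$ and $\q$ are the maximal ideals. Set $k=R/\p$ and $V=\rhom_R(k,M)$. Flat base change gives $\rhom_{R'}(F,N)\simeq F\otimes_kV$ in $\D(F)$. By Lemma~\ref{triangles}, it follows that $Z\in\thick(F\otimes_kV)$.

Consider the tensor-evaluation morphism $\rhom_F(l,F)\lotimes_FY\to\rhom_F(l,Y)$. It is an isomorphism for $Y=F\otimes_kV$, because $l$ has a degreewise finite free resolution and $Y$ is isomorphic to a complex of free modules with zero differential that vanishes in high degrees. So it is an isomorphism for $Y=Z$. Adjointness gives $\rhom_F(l,Z)\simeq\rhom_Q(l,N)$, and the displayed formula follows from the K\"unneth formula over $l$.

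As $\wdth_Q(N)=\wdth_R(M)$, the statement on nonvanishing follows from~\ref{basics}. Under the last assumptions, the left side is nonzero and vanishes below degree $-\id_Q(N)$. So both factors on the right are nonzero and bounded below. Thus $F$ is Gorenstein. The bound on the second factor holds because the first one lies in nonpositive degrees.
\end{proof}

\begin{para}\label{proofD}
\emph{Proof of Theorem~\ref{thmD}.}
We start with an observation. Let $R\to R''$ be flat and local, with $R''$ complete and with Gorenstein closed fibre. It factors through a faithfully flat map $\comp R\to R''$. By Remark~\ref{dualizing}(d), this map carries a dualizing complex to a dualizing complex; localizing, we see that all of its fibres are Gorenstein. Hence the fibre of $R\to R''$ at a prime $\p$ is Gorenstein if and only if the formal fibre of $R$ at $\p$ is Gorenstein.

Assume $\uciid_R(M)<\infty$. Then $\ciid_R(M)$ is finite, and~\cite[(3.5)]{SW} gives a quasi-deformation $R\to R''\from Q'$ with $R\to R''$ as above and $\id_{Q'}(R''\otimes_RM)<\infty$. Lemma~\ref{bass} and the observation show that the formal fibres at the primes in $\supp_R(M)$ are Gorenstein.

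For the converse, assume that these formal fibres are Gorenstein. Take a quasi-deformation $R\to R'\from Q$ such that $N=R'\otimes_RM$ has $\id_Q(N)<\infty$. Localizing at a minimal prime of the closed fibre, we may assume that this fibre is artinian. Then~\cite[(3.1)]{SW} gives a quasi-deformation $R\to R''\from Q'$ of the same codimension with Gorenstein closed fibre, and compatible local maps $R'\to R''$ and $Q\to Q'$, such that $R''\simeq Q'\lotimes_QR'$. The rings $R''$ and $Q'$ constructed there are complete. It suffices to show that $N'=R''\otimes_RM\simeq Q'\lotimes_QN$ has finite injective dimension over $Q'$. By~\cite[(5.3.I)]{AF91}, we need a lower bound for
$$\inf\bigl(\rhom_{Q'_{\q'}}(k(\q'),N'_{\q'})\bigr)$$
that is independent of $\q'\in\spec(R'')$. The other primes of $Q'$ do not support $N'$.

Let $\q'$ contract to $\q\subset R'$ and $\p\subset R$. By Lemma~\ref{bass} we may assume $\p\in\supp_R(M)$. Let $l,F,Z$ and $l',F',Z'$ be the objects that the lemma attaches to $\q$ and $\q'$. We claim that $Z'\simeq F'\lotimes_FZ$.

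To prove the claim, localize all the rings at the given primes. Since $R'$ and $R''$ are flat over $R$, we have $F'\simeq R''\lotimes_{R'}F$. So adjointness gives a natural morphism
$$F'\lotimes_F\rhom_{R'}(F,Y)\to\rhom_{R''}(F',R''\lotimes_{R'}Y)$$
for $Y\in\D(R')$. For $Y=N$, flat base change identifies both sides with $F'\otimes_{k(\p)}\rhom_R(k(\p),M)$, so the morphism is an isomorphism. Therefore it is an isomorphism for $Y=K_0(N)\in\thick(N)$. The claim follows, because
$$R''\lotimes_{R'}K_0(N)\simeq\shift^{-c}R''\lotimes_QN\simeq\shift^{-c}R''\lotimes_{Q'}N'\simeq\rhom_{Q'}(R'',N').$$

We return to the unlocalized rings. The claim and Lemma~\ref{bass} give
$$\inf(l'\lotimes_{F'}Z')=\inf(l\lotimes_FZ)\geq-\id_Q(N).$$
By our opening observation, $F'$ is Gorenstein, so $\rhom_{F'}(l',F')$ has homology only in degree $-\dim(F')$. The formula in Lemma~\ref{bass} now yields the lower bound $-\id_Q(N)-\dim(R'')$. \qed
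\end{para}

\begin{cor}\label{fibres}
A local ring $R$ has Gorenstein formal fibres if and only if $\ciid_R(M)$ and $\uciid_R(M)$ are simultaneously finite for every $M\in\Db(R)$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thmD}, noting that the injective hull of $R/\p$ has finite complete intersection injective dimension and small support $\{\p\}$.
\end{proof}

\begin{cor}\label{foxby}
Let $R$ be a local ring with a dualizing complex $D$. The functors $D\lotimes_R-$ and $\rhom_R(D,-)$ restrict to inverse equivalences between the full subcategories of $\Db(R)$ defined by $\cifd_R(M)<\infty$ and by $\ciid_R(M)<\infty$.
\end{cor}

\begin{proof}
With $\uciid$ in place of $\ciid$, this is~\cite[(5.4), (5.6)]{SW}. A ring with a dualizing complex has Gorenstein formal fibres, so Corollary~\ref{fibres} applies.
\end{proof}

Dey, Ferraro and Gheibi~\cite[Sec.~5]{DFG} prove the first two equalities below for rings with a dualizing complex. They ask whether finiteness of $\hciid$ descends from the completion.

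\begin{thm}\label{hom}
For a homologically finite complex $M$ over a local ring $R$, one has
$$\uciid_R(M)=\ciid_R(M)=\hciid_R(M)=\hciid_{\comp R}(\comp R\otimes_RM).$$
\end{thm}

\begin{proof}
It is shown in~\cite[Sec.~5]{DFG}, for every local ring, that the first two numbers are equal, that they are unchanged by completion, and that they equal $\hciid_R(M)$ when this is finite. So it suffices to show that $\ciid_R(M)<\infty$ implies $\hciid_R(M)<\infty$.

Fix a quasi-deformation such that $N=R'\otimes_RM$ has $\id_Q(N)<\infty$. The complexes $Y$ with $\id_Q(\rhom_R(R',Y))<\infty$ form a thick subcategory of $\Db(R)$. By Lemma~\ref{build}(b), we need only show that it contains
$$Y=M\otimes_R\Hom_R(J,J')\simeq\Hom_R(W,J'),\qquad W=\rhom_R(M,J),$$
for all injective modules $J$ and $J'$. Deleting from $J$ the indecomposable summands that belong to primes outside $\supp_R(M)$ does not change $W$. The fibres of $R\to R'$ at the remaining primes are Gorenstein by Lemma~\ref{bass}. So we may assume $\id_{R'}(R'\otimes_RJ)<\infty$, by~\cite[Thm.~1]{Foxby}.

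Flat base change gives $R'\otimes_RW\simeq\rhom_{R'}(N,R'\otimes_RJ)$. For a finitely generated $Q$-module $L$, adjointness and Hom-evaluation then give
\begin{align*}
\rhom_Q(L,\rhom_R(R',Y))&\simeq\Hom_R(L\lotimes_Q(R'\otimes_RW),J')\\
&\simeq\Hom_R(\rhom_{R'}(\rhom_Q(L,N),R'\otimes_RJ),J').
\end{align*}
The homology of the last complex lies in a bounded range that is independent of $L$. Hence $\id_Q(\rhom_R(R',Y))$ is finite.
\end{proof}

\end{document}
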